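\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\P{{\mathbb P}}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\TT{{\mathbb T}}
\def\dd{{\rm d}}
\def\p{\partial}
\def\t{\theta}
\def\T{\Theta}
\def\s{\sigma}
\def\e{\varepsilon}
\def\g{\gamma}
\def\A{{\mathcal A}}
\def\H{{\mathcal H}}
\def\V{{\mathcal V}}
\def\Prym{{\mathcal P}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title[Multisecants, Jacobians and Prym varieties]
{A Clifford bound for multisecants of the Kummer variety, and Prym varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Grushevsky proved that an irreducible principally polarized abelian
variety of dimension $g$ is a Jacobian if it has $g+2$ points whose
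Kummer images are linearly dependent after every translation and satisfy
a rank condition at one translation. We keep the rank condition, take
the abelian variety to be simple and the points to be distinct modulo
torsion, and show that $n$ points that stay dependent along an
$r$-dimensional manifold of translations force a Jacobian whenever
$n<2r$.

For $n=2r$ this fails on Prym varieties. We show that points whose
translates span at most $2g$ dimensions characterize Prym varieties:
globally if there are many points and the rank condition holds, and up
to additional components if there are only $2g+1$.
\end{abstract}
\maketitle

\section{Definitions and notations}
Let $X=\C^g/(\tau\Z^g+\Z^g)$, with $\tau$ in the Siegel space $\H_g$ and
$g\ge3$, be a principally polarized abelian variety (ppav). Let $\t$ be
its Riemann theta function and $\T=\{\t=0\}$. We call $X$ {\it
irreducible} if $\T$ is irreducible, and {\it simple} if it has no abelian
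subvarieties other than $0$ and $X$. Simple ppavs are irreducible. A
point of $X$ and a lift of it to $\C^g$ are denoted by the same letter.

Let $K:\C^g\to\C^{2^g}$ be the vector of second order theta functions.
Spans of its values are always taken in the vector space $\C^{2^g}$. The
coordinates of $K$ are linearly independent, and
$\t(x+w)\t(x-w)=K(x)\cdot K(w)$. Hence
\begin{equation}\label{dict}
\sum_i c_iK\left(A_i+\tfrac z2\right)=0\iff
\sum_i c_i\,\t(x+A_i)\t(x-z-A_i)=0\quad\forall x .
\end{equation}

We write $\Prym_g$ for the closure, in the moduli space $\A_g$ of ppavs,
of the locus of Prym varieties of unramified double covers. It is
irreducible and contains all Jacobians. For $g\ge4$ its very general
member is simple and is not a Jacobian; see \cite{be}.

\smallskip
Gunning \cite{gu} found that for $r+2$ points $A_i$ of a curve in its
Jacobian, where $1\le r\le g$, the vectors $K(A_i+z)$ are dependent for an
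$r$-dimensional family of $z$. For $r=g$ this is the addition formula of
Buchstaber and Krichever \cite{bk}, who conjectured that it characterizes
Jacobians. Grushevsky (\cite{gr}, theorem 3 for $r=g$ and proposition 5
for other $r$) proved the converse of Gunning's theorem when the
dependence at some point $z=-\frac{A_k+A_l}2$ is unique. Pareschi and Popa
\cite{pp} treated $r=g$ under a different general position assumption, and
Gulbrandsen and Lahoz \cite{gl} extended their result to finite schemes.
Conditions producing a curve of multisecants were recently given in
\cite{ab}. Pareschi and Popa also observed that an Abel-Prym curve imposes
$2g$ conditions on a general translate of $2\T$. They conjectured
(\cite{pp}, conjecture 2.3) that this number characterizes Prym varieties,
for finite sets in general position whose associated divisor class is
$2\T$.

The criteria of \cite{gr,pp,gl} concern relations with $n=r+2$ terms.
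Theorem \ref{main} below allows every $n<2r$, under Grushevsky's rank
condition, provided that $X$ is simple and the points are distinct modulo
torsion. For $r=g$ it replaces $g+2$ by $2g-1$, which is optimal by
proposition \ref{sharp}. We then cross this threshold. Theorem
\ref{curve} and corollary \ref{many} characterize Prym varieties by curves
and by large finite sets imposing at most $2g$ conditions, again under the
rank condition. Theorem \ref{local} shows that $2g+1$ points suffice up to
additional components. The conjecture of Pareschi and Popa is not proved
here in full.

\section{Secants and intersections of theta divisors}
We will reduce our statements to three known criteria. Throughout this
section $X$ is irreducible.

\begin{fact}[\cite{kr}, theorems 1.1 and 1.2]\label{tri}
If three distinct points of the Kummer variety are collinear, or if $K(b)$
lies in the span of $K(a)$ and $\p_vK(a)$ for some $2a\ne0$, $b\ne\pm a$ in
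$X$ and $v\in\C^g$, then $X$ is a Jacobian.
\end{fact}

\begin{fact}[\cite{gk}, theorem 1.1 and corollary 1.2]\label{quad}
Let $p,q,u,w$ be distinct points of $X$, none of them $2$-torsion. Divide
the eight vectors $K(\frac{p\pm q\pm u\pm w}2)$ into two quadruples by the
parity of the number of minus signs. If both quadruples are linearly
dependent, then $X\in\Prym_g$.
\end{fact}

\begin{fact}[\cite{sch}]\label{summand}
If $\T$ is the sum of a curve and a subvariety of codimension two in $X$,
then $X$ is a Jacobian.
\end{fact}

We also use that $\T$ is normal \cite{el}, and that $\p_v\t$ does not
vanish identically on $\T$ for $v\ne0$.

For $p\ne q$ in $X$ let $Y_{pq}$ be the scheme $\t(x+p)=\t(x+q)=0$. It has
pure dimension $g-2$ and is preserved by $x\mapsto x^*:=-x-p-q$. Put
$$
f_u(x):=\t(x+u)\t(x+p+q-u)=\t(x+u)\t(x^*+u).
$$
By (\ref{dict}) we may identify $f_u$ with $K(u-\frac{p+q}2)$. Let $\TT$ be
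the span of $f_p$ and of the derivatives of $f_u$ in $u$ at $u=p$, that is,
of $f_p$ and
$$
W_v:=\t(x+q)\p_v\t(x+p)-\t(x+p)\p_v\t(x+q),\qquad v\in\C^g.
$$
The following lemma is standard in the study of trisecants; compare
\cite{we,de}.

\begin{lem}\label{koszul}
(a) The space $\TT$ has dimension $g+1$ and consists of all sections of the
line bundle of $f_p$ that vanish on $Y_{pq}$. If $f_u$ vanishes on $Y_{pq}$
for some $u\ne p,q$, then $X$ is a Jacobian.

(b) Let $m\in\{2,3\}$, let the scheme $\t(x+b_1)=\ldots=\t(x+b_m)=0$ have
codimension $m$, and let $e\ne b_i+b_j$ in $X$ for $i\ne j$. Then a section
of the line bundle of $\t(x)\t(x+e)$ that vanishes on this scheme is a
linear combination of the $\t(x+b_i)\t(x+e-b_i)$.
\end{lem}
\begin{proof}
Twist the Koszul resolution of the ideal by the given bundle. Its terms are
a sum of translates of $\T$, the sum of the degree zero bundles attached to
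the points $e-b_i-b_j$, and for $m=3$ a translate of $-\T$, which has no
$H^2$. A non-trivial degree zero bundle has no cohomology, and (b) follows.

In (a) the degree zero bundle is trivial, so the sections vanishing on
$Y_{pq}$ form a space of dimension $2-1+g$. It contains $\TT$, and
restriction to $\t(x+p)=0$ shows that $\dim\TT=g+1$. The last claim is then
fact \ref{tri}.
\end{proof}

\section{Characterizing Jacobians by long multisecants}
\begin{thm}\label{main}
Let $X$ be a simple ppav of dimension $g$, and let $A_1,\ldots,A_n$ be
points of $X$ such that no $A_i-A_j$ with $i\ne j$ has finite order. Suppose
that for $y:=-\frac{A_1+A_2}2$ the span of the $K(A_i+y)$ has dimension
$n-1$, and that the $K(A_i+z)$ are linearly dependent for all $z$ in a germ
of an $r$-dimensional complex submanifold through $y$. If $n<2r$, then $X$
is a Jacobian.

If moreover $r=g$, then exactly $g+2$ of the points occur in the
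dependence, and these lie on an Abel-Jacobi curve.
\end{thm}

The plan is to show that the relation leaves no trace on $Y_{A_1A_2}$. If
it left one, we could restrict it to smaller and smaller subvarieties,
losing terms each time, until a single term remained.

\smallskip
Translate the points so that $A_1=-A_2=a$ and $y=0$. Let $Z$ be the given
germ multiplied by two, and let $T:=T_0Z$. The rank is $n-1$ along the germ.
By (\ref{dict}) there are therefore holomorphic functions $c_i$ on $Z$, with
$c(0)=(1,-1,0,\ldots,0)$, such that
\begin{equation}\label{rel}
\sum_{i=1}^n c_i(x-x')\,\t(x+A_i)\t(x'-A_i)=0
\qquad\text{whenever }x-x'\in Z.
\end{equation}
Let $S_0$ be the set of $i\ge3$ with $c_i\not\equiv0$, and put
$\g_i:=\dd c_i(0)\in T^*$. Differentiating (\ref{rel}) in $x$ at $x=x'$, we
get on the divisor $\T_1:=\{\t(x+a)=0\}$, for $v\in T$,
\begin{equation}\label{first}
\sum_{i\in S_0}\g_i(v)\,\t(x+A_i)\t(x-A_i)=-\t(x-a)\,\p_v\t(x+a).
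\end{equation}
Thus, as in \cite{gr}, the $\g_i$ span $T^*$. For $S\subset S_0$ let $N(S)$
be the dimension of the space of linear relations among the $\g_i$ with
$i\in S$. Then
\begin{equation}\label{null}
N(S)\le n-2-r\le r-3.
\end{equation}

By a {\it variety over $X$} we mean an irreducible normal projective variety
$V$ with a finite morphism to $X$. In local formulas we identify points of
$V$ with lifts of their images to $\C^g$, using nearby lifts for nearby
points, and $T_xV$ denotes the image of the tangent space in $\C^g$.
Subvarieties of $V$ are tacitly normalized. A {\it function of type $A$} on
$V$ is a non-zero multivalued meromorphic function with the same constant
multipliers as $\t(x+A)/\t(x)$, that is, a rational section of the
corresponding flat line bundle.

Part (a) of the next lemma is a special case of a theorem of Ax \cite{ax}.

\begin{lem}\label{ax}
Let $V$ be a variety over the simple ppav $X$, and let $L\subset\C^g$ be a
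linear subspace.

(a) If $\dim V+\dim L\ge g$, then $T_xV+L=\C^g$ for general $x\in V$.

(b) If $\dim V+\dim L>g$, then no non-zero linear form on $L$ vanishes on
$T_xV\cap L$ for all $x$ in a non-empty open set.

(c) If $\dim V>0$ and $A$ has infinite order, then every function of type
$A$ vanishes along some prime divisor of $V$.
\end{lem}
\begin{proof}
If (a) fails, the local projection $V\to\C^g/L$ has rank less than
$g-\dim L\le\dim V$, and so has positive-dimensional fibers. Near a general
point the proper subspace $T_xV+L$ is constant along these fibers. Hence the
rational map $x\mapsto T_xV+L$ to a Grassmannian is constant along some
algebraic curve. All tangent lines of this curve lie in one proper subspace,
so it generates a proper abelian subvariety. This is a contradiction.

For (b), apply (a) to the kernel $L_1$ of the form. It gives
$L=(T_xV\cap L)+L_1$. For (c), the image of $V$ generates $X$, so
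$\operatorname{Pic}^0X\to\operatorname{Pic}V$ has finite kernel. The divisor
of our function is thus non-zero and numerically trivial, and it must have a
positive part.
\end{proof}

We need a local description of the set on which (\ref{rel}) holds. Let
$\rho:V'\to V$ be a morphism of varieties over $X$, and let $x_0\in V'$ be a
smooth point with $T_{x_0}V'+T=\C^g$. Near $(\rho(x_0),x_0)$ the set
$$
\V:=\{(x,x')\in V\times V'\mid x-x'\in Z\}
$$
is the pullback to $V$ of the submersion $V'\times Z\to\C^g$,
$(x',z)\mapsto x'+z$. So locally
\begin{equation}\label{product}
\V\cong U\times\Delta,
\end{equation}
where $U\subset V$ is open and connected and $\Delta$ is a polydisc. Since
$U$ is normal, an identity of meromorphic functions valid near one point of
$U\times\Delta$ is valid everywhere on it. If $s$ is a local coordinate on
$V'$ vanishing at $x_0$, and $D=\{s=0\}$ satisfies $T_{x_0}D+T=\C^g$, then
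$s(x')$ can be taken as a coordinate on $\Delta$.

Let $\dim V\ge g-r$. A {\it system} on $V$ consists of a non-empty set
$S\subset S_0$ and of functions $\phi_i$ of type $A_i$ and $\psi_i$ of type
$-A_i$, for $i\in S$, such that for general $x_0\in V$
\begin{equation}\label{system}
\sum_{i\in S}c_i(x-x')\,\phi_i(x)\psi_i(x')=0\qquad\text{on }\V
\end{equation}
near $(x_0,x_0)$; here $V'=V$. We write $t_i:=\phi_i\psi_i$, a rational
function on $V$, and call the system {\it balanced} if
$\sum_{i\in S}t_i\g_i=0$.

For a prime divisor $D\subset V$ choose a rational function $s$ of order one
along $D$. The {\it leading coefficient} of a function $\phi$ of order $\nu$
along $D$ is $(\phi/s^\nu)|_D$. It has the same type as $\phi$.

\begin{lem}\label{restrict}
Given a system on $V$ and a prime divisor $D$ with $\dim D\ge g-r$, let
$\nu_i,\nu_i'$ be the orders of $\phi_i,\psi_i$ along $D$. Let $S_D\subset S$
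be the set on which $\nu_i+\nu_i'$ is minimal. Then the leading coefficients
form a system on $D$ for each non-empty set $\{i\in S_D\mid\nu_i=\nu\}$, and
also for $S_D$. The system for $S_D$ is balanced if the given one is.
\end{lem}
\begin{proof}
Take a general $x_0\in D$. By lemma \ref{ax}(a) and (\ref{product}), identity
(\ref{system}) holds near $(x_0,x_0)$, and $s(x),s(x')$ are two of the local
coordinates on $\V$. Expand (\ref{system}) in these coordinates. The
coefficients of the monomials of lowest total degree give the identities for
the sets $\{\nu_i=\nu\}$, and their sum is the identity for $S_D$. For the
last claim take the lowest order term of $\sum t_i\g_i=0$.
\end{proof}

\begin{lem}\label{descent}
If $V$ carries a balanced system in which some $\g_i$ is non-zero, then
$\dim V\le g-r+N(S)$.
\end{lem}
\begin{proof}
Suppose not. Put $S^+:=\{i\in S\mid\g_i\ne0\}$, so that
$N(S)=N(S^+)+|S\setminus S^+|$, and fix $j\in S^+$. Restrict the system to a
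component of a general fiber of the rational map
$(t_i/t_j)_{i\in S\setminus S^+}$. We obtain a balanced system such that
\begin{itemize}
\item[(i)] every $t_i$ is a constant multiple of some $t_j$ with $j\in S^+$;
\item[(ii)] $\dim V\ge g-r+1+N(S^+)$.
\end{itemize}
Among all balanced systems satisfying (i) and (ii), choose one with $|S^+|$
minimal. At a general point, $\sum t_i\g_i=0$ is a relation that involves
every index. Hence $N(S^+)\ge1$, and $N$ is strictly smaller on every proper
subset of $S^+$. It is therefore enough to find, on a prime divisor
$D\subset V$, a balanced system that satisfies (i) and whose index set is a
subset of $S$ omitting an element of $S^+$. Note that $\dim D\ge g-r+1$.

If $t_i/t_j$ is non-constant for some $i,j\in S^+$, let $D$ be a divisor
along which it vanishes. The system for $S_D$ is balanced, inherits (i), and
omits $i$.

Otherwise $t_m=\kappa_mt$ for all $m\in S$, with constants $\kappa_m\ne0$.
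Since $N(S^+)\ge1$, there are two indices $i\ne j$ in $S^+$. By lemma
\ref{ax}(c), $\phi_i/\phi_j$ vanishes along some $D$. Now $S_D=S$, so lemma
\ref{restrict} gives a system on $D$ indexed by
$S':=\{m\mid\nu_m=\nu_j\}$. It satisfies (i) and omits $i$. Differentiate its
identity (\ref{system}) in $x$ at a general point $x=x'$ of $D$. Since
$c_m(0)=0$, we get
$$
\sum_{m\in S'}\kappa_m\g_m(v)=0\qquad\text{for all }v\in T_xD\cap T.
$$
The linear form on the left does not depend on $x$, so it is zero by lemma
\ref{ax}(b). Thus the new system is balanced.
\end{proof}

The next lemma covers the case in which all the $\g_i$ in a system vanish.

\begin{lem}\label{loops}
A system on a variety $V$ of dimension $g-2$ has $|S|\ge r-2$.
\end{lem}
\begin{proof}
Suppose that $|S|\le r-3$. This time we keep $x\in V$ and restrict only
$x'$. Consider identities (\ref{system}) in which the $\psi_i$ are defined on
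some $V'\to V$, valid near $(\rho(x_0),x_0)$ for general $x_0\in V'$. We
start with $V'=V$. If two indices $i\ne j$ occur, choose a prime divisor
$D\subset V'$ along which $\psi_i/\psi_j$ vanishes. By lemma \ref{ax}(a) and
(\ref{product}), the term of lowest order in $s(x')$ is an identity of the
same kind for $D\to V$, and it omits $i$.

After at most $r-4$ steps a single term remains, and $\dim V'\ge g-r+2$
throughout. So the image of $\delta:\V\to Z$, $(x,x')\mapsto x-x'$, lies in
the zero set of some $c_i\not\equiv0$. We have $\dim\V=\dim V'+r-2$. Near a
general point of $\V$ the map $\delta$ has constant rank at most $r-1$. Its
fiber $\delta^{-1}(z)$ there has dimension at least $\dim V'-1\ge g-r+1$, and
is an open piece of a component $F$ of the algebraic set
$\{x-x'=z\}\subset V\times V'$. Along this fiber the image of $\dd\delta$ is
a fixed proper subspace of $T_zZ$. It contains $T_xV\cap T_zZ$, and hence
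$T_{(x,x')}F\cap T_zZ$. Since $F$ is finite over $X$, this contradicts lemma
\ref{ax}(b).
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
For $x,x'\in\T_1$ the first two terms of (\ref{rel}) vanish. So
$\phi_i=\t(x+A_i)/\t(x)$ and $\psi_i=\t(x-A_i)/\t(x)$, for $i\in S_0$, form a
system on the normal variety $\T_1$. Let $D$ be a component of the divisor
$Y:=Y_{A_1A_2}$ cut out on $\T_1$ by $\t(x-a)$.

Suppose that some $\t(x+A_i)\t(x-A_i)$ with $i\in S_0$ has smaller order
along $D$ than $\t(x-a)$. By (\ref{first}), the system on $D$ indexed by $S_D$
is then balanced. If some $\g_i$ with $i\in S_D$ is non-zero, lemma
\ref{descent} gives $N(S_D)\ge r-2$. Otherwise lemma \ref{loops} gives
$N(S_D)=|S_D|\ge r-2$. Both conclusions contradict (\ref{null}).

Since $\T_1$ is normal, every $\t(x+A_i)\t(x-A_i)$ with $i\in S_0$ therefore
vanishes on the scheme $Y$. By lemma \ref{koszul}(a), $X$ is a Jacobian.
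Moreover $K(a)$ and the $K(A_i)$ with $i\in S_0$ are independent vectors of
$\TT$, so $r\le|S_0|\le g$. For $r=g$ the relation thus has exactly $g+2$
terms, and theorem 3 of \cite{gr} places these points on an Abel-Jacobi
curve.
\end{proof}

\begin{rem}
For $n=r+2$ the $\g_i$ are independent, and (\ref{first}) alone shows that
the products $\t(x+A_i)\t(x-A_i)$ vanish on $Y$. This is the case treated in
\cite{gr}. It needs neither simplicity nor the assumption on torsion, both of
which enter our proof only through lemma \ref{ax}.
\end{rem}

\section{Characterizing Prym varieties by many points}
For a subset $\Gamma\subset X$ let $\langle\Gamma\rangle_z$ be the span of
the $K(A+z)$ with $A\in\Gamma$, and put
$h(\Gamma):=\max_z\dim\langle\Gamma\rangle_z$. The maximum is attained on a
Zariski open set.

\begin{thm}\label{curve}
Let $X$ be an irreducible ppav of dimension $g\ge5$ that is not a Jacobian.
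Let $\Gamma\subset X$ contain an irreducible curve whose differences generate
$X$. Suppose that $h(\Gamma)\le2g$, and that
$\dim\langle\Gamma\rangle_y=h(\Gamma)$ for some $y=-\frac{p+q}2$ with $p,q$ on
the curve. Then $h(\Gamma)=2g$, a translate of the curve is symmetric and has
twice the minimal class, and $X\in\Prym_g$.
\end{thm}

We begin with some remarks valid for any generating curve in an irreducible
ppav that is not a Jacobian. Let $C$ be the normalization of the curve. In
arguments of theta functions a point of $C$ stands for its image in $X$. Put
$$
B:=\{x\in X\mid x+C\subset\T\}.
$$
Adding $C$ to a proper subvariety raises its dimension by one, so fact
\ref{summand} gives $\dim B\le g-3$. For $x\notin B$ let $D_x$ be the divisor
of $u\mapsto\t(x+u)$ on $C$. Let $\alpha:J(C)\to X$ be the natural map and
$\beta:X\to J(C)$ its dual. Then $D_x-D_{x'}$ has class $\beta(x'-x)$. As
$\beta$ has finite kernel, $D_x$ determines $x$ up to finitely many choices.

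Fix a countable algebraically closed field $k\subset\C$ over which the
varieties and open sets under consideration are defined. {\it Generic} means
generic over $k$, and points of $C$ are {\it independent} if together they
form a generic point of a power of $C$.

Let $x\in X$ be generic. Then $D_x$ is reduced. If $p+q\le D_x$, then
$x\in Y_{pq}$. Counting transcendence degrees shows that $p,q$ are
independent and that $x$ is a generic point, over $k(p,q)$, of a component of
$Y_{pq}$. Conversely, for independent $p,q$, a generic point $x$ of any
component of $Y_{pq}$ lies outside $B$. So $p,q$ are algebraic over $k(x)$,
and $x$ is generic in $X$. In particular $x^*$ is generic whenever $x$ is.
The incidence scheme $\{(x,p,q)\mid x\in Y_{pq}\}$ is \'etale over $X$ at
these points. By generic smoothness the complete intersection $Y_{pq}$ is
therefore reduced.

The conclusion of the next lemma is, for Prym varieties, the quadrisecant
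identity of Fay \cite{fay} and Beauville-Debarre \cite{bd}.

\begin{lem}\label{fay}
Suppose that $-1$ induces an involution $\s$ of $C$, and that
\begin{equation}\label{flip}
D_{x+p+q}=D_x-p-q+\s p+\s q
\end{equation}
for generic $x$ and all $p+q\le D_x$. Then for independent $p,q$ there is a
function $\e$ of type $p+q$ on $C$ such that for general $u,w\in C$
\begin{equation}\label{four}
\begin{array}{l}
\e(w)\t(x+w)\t(x+p+q+u)-\e(u)\t(x+u)\t(x+p+q+w)\\
\quad=\kappa\,\t(x+p)\t(x+q+u+w)+\kappa'\,\t(x+q)\t(x+p+u+w),
\end{array}
\end{equation}
with $\kappa,\kappa'$ independent of $x$. Moreover $X\in\Prym_g$.
\end{lem}
\begin{proof}
For $x$ generic in a component of $Y_{pq}$, the divisor and the multipliers
of $u\mapsto\t(x+p+q+u)/\t(x+u)$ do not depend on $x$. These functions are
thus all proportional to one function $\e$. The left side of (\ref{four})
then vanishes on the reduced scheme $Y_{pq}$, and lemma \ref{koszul}(b)
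applies. By (\ref{dict}), identity (\ref{four}) says that one quadruple of
fact \ref{quad} is dependent. Replacing $w$ by $\s w=-w$ gives the other.
\end{proof}

\begin{proof}[Proof of theorem \ref{curve}]
In the spirit of \cite{ah}, we study a linear system filled out by sums of
the divisors $D_x$.

{\bf Step 1: the linear system.} Let $p,q$ be independent. The rank condition
is open, so it holds for this pair, and the spaces $\langle\Gamma\rangle_z$
form a vector bundle near $y$. Its section $K(p+z)-K(q+z)$ vanishes at $y$.
Hence the derivatives $2\p_vK(\frac{p-q}2)$ of this section lie in
$\langle\Gamma\rangle_y$, that is, $\TT\subset\langle\Gamma\rangle_y$.

The restrictions to $Y_{pq}$ of the $f_u$, $u\in C$, therefore span a space
of dimension at most $h(\Gamma)-g-1\le g-1$. The same is then true of the
sections $u\mapsto f_u(x)$ for $x\in Y_{pq}$, whose divisors are
$D_x+D_{x^*}$. But as $x$ runs over any component of $Y_{pq}$, these divisors
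form a family of dimension $g-2$. So $h(\Gamma)=2g$, and the family is dense
in a linear system of dimension $g-2$ that does not depend on the component.
By lemma \ref{koszul}(a) its only base points are $p$ and $q$. For generic $x$
with $p+q\le D_x$ write
$$
D_x=p+q+E,\qquad D_{x^*}=p+q+E^*.
$$
Then $E+E^*$ is a generic member, over $k(p,q)$, of a base point free system
$\Lambda_{pq}$. In particular it is reduced, and it is a union of fibers of
the associated map $\pi_{pq}:C\to\P^{g-2}$. By the general position theorem
(\cite{acgh}, chapter III), any $g-2$ points of $E+E^*$ in distinct fibers lie
on no other member of $\Lambda_{pq}$. They are consequently independent over
$k(p,q)$. In particular any three points of $D_x$ are independent.

{\bf Step 2: $\pi_{pq}$ has degree at most two onto its image.} Suppose that
$w\ne w'$ in $E$ lie in one fiber. Then $k(p,q,w,w')$ has transcendence degree
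$3$. The points of $D_x$ generate a field of transcendence degree $g$, so some
$u\in D_x$ raises this degree to $4$. Over $k(p,u)$ any two of $q,w,w'$ are
independent, so these three points lie in distinct fibers of $\pi_{pu}$. Since
$g-2\ge3$, all three are independent over $k(p,u)$. This gives transcendence
degree $5$, a contradiction.

The same argument applies to $x^*$. So each fiber contains at most one point
of $E$ and at most one of $E^*$. We also see that any $g$ points of $D_x$ are
independent.

{\bf Step 3: the degree is not one.} Suppose it is. We have $\deg D_x>g$ by the
Matsusaka-Ran criterion (\cite{bl}, 11.8.1). Fix distinct $p',u\in E$, and let
$u'\in E^*$ be arbitrary. The monodromy group of a generic hyperplane section
is the full symmetric group (\cite{acgh}, chapter III). So some automorphism
of $\C$ over $k(p,q)$ exchanges $u$ and $u'$ and fixes the other points of
$E+E^*$. It sends $x$ to a generic point $x'$ with $D_{x'}=D_x-u+u'$.

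The members of $\Lambda_{p'q}$ defined by $x$ and $x'$ share at least $g-2$
points of $D_x$, so they coincide. Since $u'\notin D_x$, it follows that $u'$
lies in $D_{-x-p'-q}-p'-q$. As $u'$ was arbitrary, this divisor equals $E^*$.
Thus $D_{-x-p-q}-D_{-x-p'-q}=p-p'$, and so $\beta\alpha=1$. Then $\alpha$ is
an isomorphism of ppavs, contrary to our assumption.

{\bf Step 4: the involution.} The degree is thus two, and $E^*=\s E$ for an
involution $\s$ of $C$. The automorphism group of $C$ is finite, so $\s$ is
defined over $k$ and is the same for all independent pairs $p,q$. We have
$$
D_{-x-p-q}=\s D_x+(1-\s)(p+q).
$$
Comparing the pairs $p,q$ and $p',q$ gives $\beta\alpha=1-\s$. Hence
$\alpha(1+\s)=0$ and $\alpha\beta=2$. The second equality says that the curve
has twice the minimal class. By the first, we can translate the curve so that
$\s$ is induced by $-1$. Then $D_{-x}=\s D_x$, the displayed equality becomes
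(\ref{flip}), and lemma \ref{fay} applies.
\end{proof}

\begin{cor}\label{many}
Let $X$ be a simple ppav of dimension $g\ge5$, and let $A_1,\ldots,A_n$ be
distinct points with $n>2^gg!$. Suppose that the span of the $K(A_i+z)$ has
dimension at most $h$ for all $z$, with equality at $z=-\frac{A_i+A_j}2$ for
all $i\ne j$. If $h<2g$, then $X$ is a Jacobian. If $h=2g$, then
$X\in\Prym_g$.
\end{cor}
\begin{proof}
Let $\Gamma$ be the set of $A\in X$ such that $K(A+z)$ lies in the span of the
$K(A_i+z)$ whenever that span has dimension $h$. Then $h(\Gamma)=h$, and
$\Gamma$ is an intersection of divisors algebraically equivalent to $2\T$.
Intersect with these divisors one at a time. The sum of the $2\T$-degrees of
the irreducible components never increases, so $\Gamma$ has at most
$(2\T)^g=2^gg!$ components. Two of the $A_i$ thus lie on one component, and
hence on an irreducible curve in $\Gamma$. This curve generates $X$, and
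theorem \ref{curve} applies unless $X$ is a Jacobian.
\end{proof}

\section{The cases of $2g$ and $2g+1$ points}
Let now $P$ be the Prym variety of an unramified double cover $C\to C_0$, and
assume that $P$ is simple and is not a Jacobian. The curves have genus $2g+1$
and $g+1$. Embed $C$ in $P$ by the Abel-Prym map, normalized so that the
covering involution $\s$ is induced by $-1$. We use the notation of the
previous section and the following classical facts (\cite{mu}; see also
\cite{gk}, section 2). We have $\beta\alpha=1-\s$, and for general $x$
$$
\deg D_x=2g,\qquad h^0(D_x)=1,\qquad D_x+\s D_x\sim\omega_C.
$$
The two sides of (\ref{flip}) are thus linearly equivalent. They are equal
because $x+p+q=-x^*$ is generic, so lemma \ref{fay} applies.

Let $L_z$ be the line bundle on $C$ with sections
$u\mapsto\t(x+u)\t(x-z-u)$. These sections span a space of dimension
$\dim\langle C\rangle_{z/2}$. Since $\deg L_z=4g$, we have $h^0(L_z)=2g$ and
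$h^1(L_z)=0$ for all but finitely many $z$. Hence $h(C)\le2g$, as noted in
\cite{pp}.

\begin{prop}\label{sharp}
(a) For independent $p,q\in C$ and $y=-\frac{p+q}2$ we have
$\dim\langle C\rangle_y=2g$. So, for $g\ge5$, the curve $C$ satisfies the
assumptions of theorem \ref{curve}, and any $n>2^gg!$ independent points of
$C$ satisfy those of corollary \ref{many} with $h=2g$.

(b) For generic $x$, the $2g$ points of $D_x$ satisfy all assumptions of
theorem \ref{main} with $r=g$, except that $n=2r$. Thus for every $g\ge4$ the
inequality $n<2r$ cannot be replaced by $n\le2r$.
\end{prop}
\begin{proof}
(a) Let $w$ tend to $-u$ in (\ref{four}). The left side tends to
$\e(-u)f_{-u}-\e(u)f_u$. The plane spanned by the two products on the right
tends to the span of $f_p$ and $W_v$, where $v$ is tangent to $C$ at $-u$. The
coefficient of $W_v$ in the limit is non-zero, since otherwise fact \ref{tri}
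would make $P$ a Jacobian. So $W_v\in\langle C\rangle_y$. The tangent vectors
of $C$ span $\C^g$, and hence $\TT\subset\langle C\rangle_y$. On the other
hand, the divisors $D_x+D_{x^*}$ for $x\in Y_{pq}$ form a family of dimension
$g-2$. So the restriction of $\langle C\rangle_y$ to $Y_{pq}$ has dimension at
least $g-1$. Altogether $\dim\langle C\rangle_y\ge2g$.

(b) For general $z$, the function $\t(x+u)\t(x-z-u)$ is a non-zero section of
$L_z$ vanishing on $D_x$. So the $2g$ points are dependent for all $z$. Let
$p,q$ be two of them and let $z=-p-q$. By (a), all sections of $L_z$ come from
$P$. Those vanishing on $D_x$ form the line $H^0(D_{x^*})$, so the rank is
$2g-1$. Finally, any two points of $D_x$ are independent, so their difference
has infinite order.
\end{proof}

The divisor in (b) lies over a canonical divisor of $C_0$, which moves in a
$g^g_{2g}$. So the bound of theorem \ref{main} is attained at the extremal case
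of Clifford's inequality.

Any $2g+1$ points of $C$ are dependent for all $z$. We now show that this
property is a weak characterization of Prym varieties, that is, one valid up to
additional components of the space of solutions.

\begin{thm}\label{local}
Let $g\ge5$, let $\tau$ be a period matrix of $P$, and let
$A_1,\ldots,A_{2g+1}$ be independent points of $C$. Then
$(\tau,A_1,\ldots,A_{2g+1})$ has a neighborhood in $\H_g\times(\C^g)^{2g+1}$
with the following property. If at a point of this neighborhood the $2g+1$
vectors $K(A_i+z)$ are linearly dependent for all $z$, then the corresponding
ppav $X$ lies in $\Prym_g$.
\end{thm}

\begin{lem}\label{triple}
For independent $p,q,u\in C$, the subscheme $H\subset P$ given by
$\t(x+p)=\t(x+q)=\t(x+u)=0$ has pure codimension $3$. The function
$\t(x+p+q+u)$ does not vanish identically on any component of $H$ contained in
$B$. Its differentials at the points of the union $H^\circ$ of the other
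components span the cotangent space of $P$.
\end{lem}
\begin{proof}
No component of $Y_{pq}$ lies in $B$, which gives the codimension. A component
$B_0\subset B$ of $H$ is a component of $B$, so it is defined over $k$. Since
$B_0+C+C+C=P$, the second claim follows. As for $Y_{pq}$, the generic points of
$H^\circ$ are generic in $P$, and $H$ is reduced there.

By (\ref{flip}), the map $x\mapsto x^*$ sends $H^\circ$ onto the analogous set
for $p,q,\s u$. Also $\t(x+p+q+u)=\t(x^*-u)$. So it suffices to show that
$\p_v\t(x+u)$ cannot vanish on $H^\circ$ for $v\ne0$. Suppose it does, take $w$
independent of $p,q,u$, and put
$$
G:=\t(x+w)\p_v\t(x+u)-\t(x+u)\p_v\t(x+w).
$$
By (\ref{four}), $\t(x+w)\t(x+p+q+u)$ lies in the ideal of $H$. So $\t(x+w)$
lies in this ideal at the generic point of each $B_0$. Thus $G$ vanishes on the
scheme $H$, which has no embedded components. By lemma \ref{koszul}(b), $G$ is
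a linear combination of the functions $f_p,f_q,f_u$ attached to the pair $u,w$.
It is not a multiple of $f_u$, by lemma \ref{koszul}(a). Hence $f_p$ and $f_q$
are linearly dependent on $Y_{uw}$. This means $\pi_{uw}(p)=\pi_{uw}(q)$, which
is false for independent points.
\end{proof}

\begin{proof}[Proof of theorem \ref{local}]
Write $\t_i:=\t(x+A_i)$ and $A_I:=\sum_{i\in I}A_i$, both on $P$ and on $X$. We
shrink the neighborhood finitely many times without comment. By proposition
\ref{sharp}, the proof of theorem \ref{curve} applies to $C\subset P$. In
particular any $g$ independent points of $C$ lie in $D_x$ for some generic $x$.

{\bf Step 1: quadrisecants persist.} We first work on $P$, and regard sets of
indices also as divisors on $C$, the full set being $\Gamma$. Let $Q$ be a set
of four indices and put $z_Q:=-A_Q$. A sum of four points of $C$ specializes to
a sum of two. So by proposition \ref{sharp}(a), all sections of $L_z$ come from
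$P$ for $z$ near $z_Q$. The relations (\ref{dict}) are then given by the
residues of the sections of $\omega_C(\Gamma)\otimes L_z^{-1}$.

By (\ref{flip}), $L_{z_Q}=\omega_C(Q-\s Q)$. So at $z_Q$ we are taking sections
of $\Gamma-Q+\s Q$, a general effective divisor of degree $2g+1$. Thus the
relation $c(z)$ is unique near $z_Q$, and $c_i(z_Q)\ne0$ exactly for $i\in Q$.

Choose $S\supset Q$ with $|S|=g+1$. If $c_i(z)=0$ for all $i\notin S$, then
$\omega_C(S)\otimes L_z^{-1}$ has an effective divisor whose image on $C_0$ is
linearly equivalent to the image of $S$. The latter is a general divisor of
degree $g+1$ and does not move. So $z_Q$ is an isolated solution of these $g$
equations. The $c_i$ are minors of the matrix of the $K(A_i+\frac z2)$, and
vary holomorphically with all the data. Hence the same equations have a
solution $z_Q'$ on $X$ close to $z_Q$.

Let $m\in S\setminus Q$, and take a generic $x\in P$ with
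$S\setminus\{m\}\le D_x$. By a count of transcendence degrees, $x$ is an
isolated common zero of the $g$ functions $\t_i$, $i\in S\setminus\{m\}$.
Applying (\ref{flip}) twice shows that $z_Q-x$ is generic too. Both points are
algebraic over the $A_i$ with $i\in S\setminus\{m\}$, so
$\t(x+A_m)\t(x-z_Q-A_m)\ne0$. The isolated zero $x$ and this inequality persist
on $X$. Substituting them in (\ref{dict}) gives $c_m(z_Q')=0$. So on $X$
\begin{equation}\label{persist}
\sum_{i\in Q}c_i^Q\,\t(x+A_i)\,\t(x+\lambda_Q+A_Q-A_i)=0,
\end{equation}
where all $c_i^Q\ne0$ and $\lambda_Q:=-z_Q'-A_Q$ is small.

{\bf Step 2: $\lambda_Q$ does not depend on $Q$.} Let $I$ be a triple of
indices. By lemma \ref{triple}, the $\t_i$ with $i\in I$ have common zeros
$x_1,\ldots,x_g\in P$ at which no other $\t_m$ vanishes and the differentials
of $\t(x+A_I)$ are linearly independent. Since the three divisors meet
properly, there are such points $x_j'$ on $X$ close to the $x_j$. For every
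$Q\supset I$, equation (\ref{persist}) gives $\t(x_j'+A_I+\lambda_Q)=0$ for all
$j$. These $g$ equations have a unique small solution. So all $Q$ containing
$I$ have the same $\lambda_Q$, and hence all $\lambda_Q$ equal one $\lambda$.
Translating all $A_i$ by $\lambda/2$, we may assume that $\lambda=0$.

{\bf Step 3: the second quadrisecant.} Let $\mathfrak b$ be the ideal sheaf on
$X$ generated by all the $\t_i$, and $\mathfrak a$ the one generated by the
$\t_i$ with $i\ge3$. By (\ref{persist}),
\begin{equation}\label{link}
\t(x+A_3+A_4+A_5)\,\mathfrak b\subset(\t_3,\t_4,\t_5).
\end{equation}
By lemma \ref{triple} and semicontinuity, $\t_3,\t_4,\t_5$ meet in codimension
$3$, and the common zeros of $\mathfrak a$ and $\t(x+A_3+A_4+A_5)$ have
codimension at least $4$. So $\mathfrak a=\mathfrak b$ outside codimension $4$.
Let $d$ be the $\T$-degree of the $(g-3)$-dimensional cycle defined by either
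ideal.

Let $t$ be the translation by $A_1+A_2$, and let $Y:=Y_{A_1A_2}$. Equation
(\ref{persist}) for the sets $Q=\{1,2,3,i\}$ gives
$$
\t_3\cdot t^*\mathfrak a=t^*\t_3\cdot\mathfrak a\qquad\text{on }Y.
$$
Neither $\t_3$ nor $t^*\t_3$ vanishes on a component of $Y$, since this is so
on $P$. They are thus non-zero-divisors on $Y$, and their divisors have the
same degree. Comparing lengths in codimension one on $Y$, we see that
$t^*\mathfrak a$ and $\mathfrak a$ cut out cycles of the same degree on $Y$.
For $\mathfrak a$ this is the cycle of $\mathfrak b$, of degree $d$. But
$t^*\mathfrak a$ already defines a cycle of degree $d$ on $X$. Therefore
$\t_1\in t^*\mathfrak a$ outside codimension $4$, which means that
$\t(x-A_2)\in\mathfrak a$ outside codimension $4$.

By (\ref{link}), the product $\t(x-A_2)\t(x+A_3+A_4+A_5)$ now vanishes on the
complete intersection $\t_3=\t_4=\t_5=0$. Lemma \ref{koszul}(b) gives a
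relation of the form (\ref{persist}) for the points $-A_2,A_3,A_4,A_5$.
Together with (\ref{persist}) for $A_2,A_3,A_4,A_5$, this is the assumption of
fact \ref{quad}.
\end{proof}

{\bf Final remark.} One would like a single statement containing corollary
\ref{many} and theorem \ref{local}: a simple ppav with at most $2g+1$ points
that are dependent for all $z$ and satisfy the rank condition should lie in
$\Prym_g$. We have not proved this. For $2g+1$ points, equation (\ref{first})
still yields a rational map from $Y_{A_1A_2}$ to $\P^{g-2}$. But the monodromy
argument of theorem \ref{curve} needs a curve, and with so few points we do not
know how to produce one.

\end{document}
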